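\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\p}{\partial}
\newcommand{\Th}{\Theta}
\newcommand{\ep}{\varepsilon}


\begin{document}

\title{A short route from the heavenly equation to a pair of ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casey, Dunajski and Tod showed that the twistor lines of an anti--self--dual Ricci--flat metric solve a pair of second order ODEs generated by one potential, whose initial value is given by Pleba\'nski's heavenly function. We give a short proof of this theorem. It consists of choosing Darboux coordinates and differentiating one linear relation twice. It needs neither the Nonlinear Graviton theorem nor analyticity, and it settles existence and uniqueness for the equation which propagates the potential. The same computation recovers Grossman's correspondence.
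\end{abstract}

\maketitle

\section{Introduction}
An anti--self--dual (ASD) conformal structure of signature $(2,2)$ on a four--manifold $M$ has a three--parameter family $\mathcal T$ of totally null surfaces, called $\alpha$--surfaces. Those which contain a given point of $M$ form a curve in $\mathcal T$, called a \emph{twistor line}. In local coordinates $(X,Y,Z)$ on $\mathcal T$ the twistor lines are the solutions of a system
\begin{equation}\label{system}
Y''=F(X,Y,Z,Y',Z'),\qquad Z''=G(X,Y,Z,Y',Z').
\end{equation}
Systems related by a change of these coordinates are called \emph{point equivalent}. Grossman \cite{Gro} proved that the systems which occur are those whose Wilczynski invariants vanish.

How are $F$ and $G$ related to the metric? By the work of Pleba\'nski \cite{Pl}, an ASD Ricci--flat metric has the local form
\begin{equation}\label{metric}
g=dw\,dx+dz\,dy-\Th_{xx}dz^2-\Th_{yy}dw^2+2\Th_{xy}\,dw\,dz,
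\end{equation}
where $\Th(w,z,x,y)$ solves the second heavenly equation
\begin{equation}\label{heavenly}
H:=\Th_{xw}+\Th_{yz}+\Th_{xx}\Th_{yy}-\Th_{xy}^2=0.
\end{equation}
For these metrics Casey, Dunajski and Tod \cite[Theorem 5.1]{CDT} found that the system is
\begin{equation}\label{potential}
Y''=2\frac{\p\Lambda}{\p Z'},\qquad Z''=-2\frac{\p\Lambda}{\p Y'}.
\end{equation}
The potential $\Lambda(X,Y,Z,Y',Z')$ has the initial value
\begin{equation}\label{initial}
\Lambda|_{X=X_0}=-\Th(Y,Z,Z',-Y'),
\end{equation}
and its dependence on $X$ is governed by
\begin{equation}\label{evolution}
\frac{d}{dX}\frac{\p^2\Lambda}{\p P^A\p P^B}
=\frac{\p^2\Lambda}{\p P^A\p Y^B}+\frac{\p^2\Lambda}{\p P^B\p Y^A},\qquad A,B=0,1.
\end{equation}
Here $Y^A=(Y,Z)$, $P^A=(Y',Z')$, and $d/dX$ is the total derivative along (\ref{potential}).

The proof in \cite{CDT} has three stages. An ansatz for the metric is Lie derived along $d/dX$. The Nonlinear Graviton theorem \cite{Pe} is then used to make $dY\wedge dZ$ quadratic in $X$. Finally the third total derivative of this two--form is expanded, and the heavenly equation is recognised among its coefficients. The initial value problem (\ref{initial}), (\ref{evolution}), which has three equations for one unknown, is not analysed separately.

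We shall replace these stages by one relation. The $\alpha$--planes of $g$ are the kernels of a pair of one--forms $e+Xf$, and Darboux coordinates $\bY=(Y,Z)$ for the wedge product of this pair satisfy
\[
d\bY=N(e+Xf),\qquad \det N=1.
\]
Two differentiations in $X$ remove $e$ and $f$. They show that the Jacobians of $(F,G)$ with respect to $P^A$ and $Y^A$ are $2K$ and $K'-K^2$, where $K=N'N^{-1}$ is trace--free. The first formula gives (\ref{potential}), and the second gives (\ref{evolution}).

The ingredients are classical. Quadratic pencils of closed simple two--forms were used by Gindikin \cite{Gi}, and the expansion of their Darboux coordinates in terms of $\Th$ is in Dunajski and Mason \cite{DM}. Removing the first derivative from a linear system by a change of frame is Wilczynski's device \cite{Wi}, and Doubrov \cite{Do} applied Wilczynski's theory to linearisations of non--linear ODEs. The closest later work is that of Kry\'nski \cite{Kr1}, \cite[Theorem 4.1]{Kr2}. He identifies hyper--para--complex structures with systems for which the matrix $T$ below vanishes, and the case $\tau=0$ of our Lemma \ref{frame} is in essence this identification written with one--forms. He treats Ricci--flatness by comparing the structure equations of two canonical connections, and finds that it means that $F_{Y'}+G_{Z'}$ is affine in $(Y',Z')$. What we add is that unimodularity of $N$ yields the whole theorem of \cite{CDT}, with no connection or curvature in the argument.

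In Section \ref{sec_ode} we carry out the two differentiations, and in Section \ref{sec_twistor} we specify when a system corresponds to a metric. The result (Theorem \ref{main}) is proved in Section \ref{sec_main}. Up to that point we use only calculus, ODEs and the Frobenius theorem. The remaining sections, on Grossman's correspondence and on examples, are not needed for the proof.

As in \cite{CDT}, everything is local. We translate $X$ so that $X_0=0$, and work near $X=0$ and near a point $p_0\in M$. All data are smooth, and $O(X^3)$ means $X^3$ times something smooth. The proof of Theorem \ref{main} applies unchanged to real analytic or holomorphic data.

\section{Systems of ODEs and their linearisations}\label{sec_ode}
Let $\bY,\bP,\bF$ be the columns with entries $(Y,Z)$, $(Y',Z')$, $(F,G)$, and let $\bF_{\bY},\bF_{\bP}$ be the Jacobian matrices. The Wilczynski invariants of (\ref{system}) are the entries of the trace--free part of
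\begin{equation}\label{T}
T=\frac12\frac{d}{dX}\bF_{\bP}-\frac14(\bF_{\bP})^2-\bF_{\bY}.
\end{equation}
For a system of the form (\ref{potential}) they are easy to write down. Let $\ep$ be the skew matrix with $\ep_{01}=1$, so that $(\ep\bF)_A=-2\Lambda_{P^A}$. The $2\times2$ matrix $\bF_{\bP}$ is trace--free, so its square is a multiple of $\I$. The symmetric part of $\ep T$ is therefore
\[
-\frac{d}{dX}\Lambda_{P^AP^B}+\Lambda_{P^AY^B}+\Lambda_{P^BY^A}.
\]
Since $\ep T$ is skew exactly when $T$ is a multiple of $\I$, we have\footnote{In \cite{CDT} equation (\ref{evolution}) is written as $d\phi_{AB}/dX+(\p F^C/\p Y^{(B})\ep_{A)C}=\Omega^2\phi_{AB}$. For the system (\ref{potential}) the quantities there are $\Omega=0$ and $\phi_{AB}=\Lambda_{P^AP^B}$.}
\begin{equation}\label{equiv}
\Lambda\mbox{ satisfies (\ref{evolution})}\quad\Longleftrightarrow\quad T=\tau\I\ \mbox{ for some function }\tau.
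\end{equation}

Now consider a family of curves $\bY(X,p)$ labelled by $p\in M$, and put $\bP=\bY'$. A prime denotes $\p/\p X$ at fixed $p$, and $d$ is the exterior derivative on $M$ at fixed $X$, so the two commute. By the inverse function theorem, the family is the general solution of a system (\ref{system}) exactly when the four entries of $d\bY,d\bP$ form a coframe. The prime is then the total derivative.

\begin{lemma}\label{frame}
For a family $\bY(X,p)$ and a function $\tau(X,p)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The family is the general solution of a system with $T=\tau\I$.
\item[(ii)] $d\bY=N\theta$, where $N(X,p)$ is an invertible matrix, and $\theta$ is a column of two one--forms such that $(\theta,\theta')$ is a coframe and $\theta''=-\tau\theta$.
\end{enumerate}
Any $N$ as in {\em(ii)} satisfies $2N'N^{-1}=\bF_{\bP}$.
\end{lemma}
\noindent{\bf Proof.}
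For any invertible $N$ put $\theta=N^{-1}d\bY$ and $K=N'N^{-1}$. Differentiating $N\theta=d\bY$ twice gives
\begin{align}
N\theta'&=d\bP-K\,d\bY,\label{one}\\
N\theta''&=d\bY''-2K\,d\bP-(K'-K^2)\,d\bY.\label{two}
\end{align}
By (\ref{one}), $(\theta,\theta')$ is a coframe if and only if $(d\bY,d\bP)$ is. In that case $d\bY''=\bF_{\bP}\,d\bP+\bF_{\bY}\,d\bY$, and (\ref{two}) shows that $\theta''=-\tau\theta$ is equivalent to
\[
\bF_{\bP}=2K,\qquad K'-K^2-\bF_{\bY}=\tau\I.
\]
Given the first equation, the second reads $T=\tau\I$. Thus (ii) implies (i). For the converse, define $N$ by the linear ODE $N'=\frac12\bF_{\bP}N$ with $N|_{X=0}=\I$.
\eop

With this last choice of $N$ we can integrate $\theta''=-\tau\theta$ at each $p$. Let $a,b$ solve $u''=-\tau u$, with $(a,a')=(1,0)$ and $(b,b')=(0,1)$ at $X=0$. Then every system with $T=\tau\I$ satisfies
\begin{equation}\label{pencil}
d\bY=N(ae+bf),\quad\mbox{where}\quad e=d\bY|_{X=0},\quad f=\Big(d\bP-\frac12\bF_{\bP}\,d\bY\Big)\Big|_{X=0}.
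\end{equation}

\section{Twistor lines}\label{sec_twistor}
A metric of signature $(2,2)$ can be written as
\begin{equation}\label{tetrad}
g=e^0f^1-e^1f^0,
\end{equation}
where the columns $e=(e^0,e^1)$ and $f=(f^0,f^1)$ form a coframe. Its \emph{$\alpha$--planes} are the totally null planes $e+\lambda f=0$, with $\lambda\in\RP^1$. We work near $\lambda=0$. An \emph{$\alpha$--surface} is a surface on which $e+\lambda f$ vanishes for some function $\lambda$, and its \emph{lift} is the graph of this function in $M\times\RP^1$.

\begin{defi}
A system {\em(\ref{system})} corresponds to $g$ if its solutions are labelled by the points of $M$ in such a way that
\begin{equation}\label{corr}
d\bY=N(e+\lambda f)
\end{equation}
for some invertible matrix $N(X,p)$ and some function $\lambda(X,p)$ with $\lambda(0,p_0)=0$.
\end{defi}

In words, the solutions through any one point $(X,Y,Z)$ form an $\alpha$--surface. This agrees with the description in the Introduction, because of the standard fact that an $\alpha$--surface is determined by one tangent plane. We include the argument.

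\begin{lemma}\label{unique}
If a system corresponds to $g$, then $(X,Y,Z)$ are local coordinates on the space of $\alpha$--surfaces, and the integral curves are the twistor lines. In particular, any two such systems are point equivalent.
\end{lemma}
\noindent{\bf Proof.}
By (\ref{corr}), $d\bP=\lambda'Nf$ modulo $d\bY$, so $\lambda'\neq0$. We may thus regard $X,Y,Z$ as independent functions of $(p,\lambda)$, and their joint level surfaces are lifts. On any $\alpha$--surface, differentiating $e+\lambda f=0$ gives
\[
d\lambda\wedge f^A=-de^A-\lambda\,df^A .
\]
This determines $d\lambda$, as $f^0,f^1$ are a coframe on the surface. Hence all lifts through $(p,\lambda)$ have the same tangent plane there, and so every connected lift lies in a level surface of $(X,Y,Z)$. The curve labelled by $p$ consists of the $\alpha$--surfaces through $p$.
\eop

\section{From the heavenly equation to the potential}\label{sec_main}
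The metric (\ref{metric}) has the form (\ref{tetrad}) with
\begin{equation}\label{ef}
e=\begin{pmatrix}dw\\ dz\end{pmatrix},\qquad
f=\begin{pmatrix}-dy\\ dx\end{pmatrix}
-\begin{pmatrix}\Th_{xy}&-\Th_{xx}\\ \Th_{yy}&-\Th_{xy}\end{pmatrix}
\begin{pmatrix}dw\\ dz\end{pmatrix}.
\end{equation}
Put $\theta=e+Xf$. (Its kernel is spanned by the Lax pair of \cite{CDT}, with spectral parameter $-X$.) Multiplying out $\Sigma=\theta^0\wedge\theta^1$ gives
\begin{align*}
\Sigma={}&dw\wedge dz+X(dw\wedge dx+dz\wedge dy)\\
&+X^2(dx\wedge dy-d\Th_x\wedge dz-dw\wedge d\Th_y+H\,dw\wedge dz).
\end{align*}
As $H=0$, the form $\Sigma$ is closed, and
\begin{equation}\label{UV}
\Sigma=dU\wedge dV+O(X^3),\qquad U=w-Xy-X^2\Th_x,\quad V=z+Xx-X^2\Th_y .
\end{equation}

\subsection*{Darboux coordinates}
We first remove the error term, by finding functions $Y,Z$ of $(X,p)$ with
\begin{equation}\label{darboux}
\Sigma=dY\wedge dZ,\qquad Y=U+O(X^3),\quad Z=V+O(X^3).
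\end{equation}
Since $\Sigma$ is closed and of rank two, its kernel is tangent to a foliation, which depends smoothly on $X$. At $X=0$ the leaves are $w,z=\mbox{const}$, so for small $X$ they are graphs over the $(x,y)$--plane. Let $\pi$ be the projection along the leaves onto the surface $S=\{x,y=\mbox{const}\}$ through $p_0$. A closed form is invariant along its kernel, so $\Sigma=\pi^*(\Sigma|_S)$. The functions $U,V$ are coordinates on $S$, and $\Sigma|_S=(1+X^3h)\,dU\wedge dV$ for some $h(X,U,V)$. Therefore
\[
Y=U\circ\pi,\qquad Z=\Big(V+X^3\int h\,dV\Big)\circ\pi
\]
satisfy $\Sigma=dY\wedge dZ$. Contracting (\ref{UV}) with a vector field $L$ tangent to the leaves gives $L(U)\,dV-L(V)\,dU=O(X^3)$, so $L(U)$ and $L(V)$ are $O(X^3)$. Integration along the leaves shows that $U\circ\pi-U$ and $V\circ\pi-V$ are $O(X^3)$, and (\ref{darboux}) follows.

\subsection*{The system}
The equality $dY\wedge dZ=\theta^0\wedge\theta^1$ says that
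\[
d\bY=N(e+Xf),\qquad\det N=1.
\]
Here $(\theta,\theta')=(e+Xf,f)$ is a coframe and $\theta''=0$. By Lemma \ref{frame} the curves $\bY(X,p)$ are the general solution of a system with $T=0$, and this system corresponds to $g$. Moreover
\[
F_{Y'}+G_{Z'}=2\,\mbox{Trace}(N'N^{-1})=2(\log\det N)'=0 .
\]
So the system has the form (\ref{potential}), with $\Lambda$ defined up to a function of $(X,Y,Z)$. By (\ref{equiv}), $\Lambda$ satisfies (\ref{evolution}). At $X=0$, (\ref{UV}) and (\ref{darboux}) give
\begin{equation}\label{data}
(Y,Z,Y',Z')=(w,z,-y,x),\qquad (F,G)=(-2\Th_x,-2\Th_y).
\end{equation}
Thus the two sides of (\ref{initial}) have the same derivatives in $Y'$ and $Z'$. Subtracting a function of $(Y,Z)$ from $\Lambda$ makes them equal.

\subsection*{Uniqueness}
Now let $\Lambda$ be any solution of (\ref{initial}) and (\ref{evolution}). Label the solutions of its system (\ref{potential}) by their initial values, as in the first equation of (\ref{data}). The second equation of (\ref{data}) then follows from (\ref{initial}), so $\frac12\bF_{\bP}|_{X=0}$ is the square matrix in (\ref{ef}). By (\ref{equiv}) we may apply (\ref{pencil}), and the forms $e,f$ there are those of (\ref{ef}). Hence (\ref{corr}) holds, with $\lambda=b/a$ and with $aN$ in place of $N$. So this system also corresponds to $g$.

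\medskip
Together with Lemma \ref{unique}, these three steps establish the result.

\begin{theo}[Casey--Dunajski--Tod]\label{main}
Let $\Th$ solve {\em(\ref{heavenly})}, and let $g$ be the metric {\em(\ref{metric})}. Then the initial value problem {\em(\ref{initial}), (\ref{evolution})} has a local solution $\Lambda$. For every solution, the system
\[
Y''=2\frac{\p\Lambda}{\p Z'},\qquad Z''=-2\frac{\p\Lambda}{\p Y'}
\]
has vanishing Wilczynski invariants, and its integral curves are the twistor lines of $g$. In particular {\em(\ref{initial})} and {\em(\ref{evolution})} determine this system up to point equivalence.
\end{theo}

Two further formulae of \cite{CDT} come out as by--products for the solution we constructed. First, $\mbox{Trace}(T)=0$ reads
\[
\Lambda_{Y'Z}-\Lambda_{Z'Y}+\Lambda_{Y'Y'}\Lambda_{Z'Z'}-\Lambda_{Y'Z'}^2=0,
\]
which is the heavenly equation at each value of $X$. Second, $g=\theta^0f^1-\theta^1f^0$ is unchanged when the unimodular matrix $N$ is applied to $\theta$ and $f$. So (\ref{one}) gives, for each $X$,
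\[
g=dY\,dZ'-dZ\,dY'+\Lambda_{P^AP^B}\,dY^AdY^B .
\]

\section{General ASD conformal structures}
Lemma \ref{frame} is not confined to the Ricci--flat case. To connect it with the Weyl tensor we quote Penrose's local integrability criterion (\cite{Pe}; see \cite{LM} for smooth metrics of signature $(2,2)$). The self--dual Weyl curvature at a point is a quartic in $\lambda$, which vanishes at any $\alpha$--plane tangent to an $\alpha$--surface. If this curvature is identically zero, then the lifts of $\alpha$--surfaces foliate $M\times\RP^1$.

\begin{theo}[Grossman \cite{Gro}]
Germs of systems {\em(\ref{system})} with vanishing Wilczynski invariants, up to point equivalence, are in bijection with germs of ASD conformal structures of signature $(2,2)$ with a marked $\alpha$--plane, up to isomorphism.
\end{theo}
\noindent{\bf Proof.}
Let $T=\tau\I$. By (\ref{pencil}) the system corresponds to the metric (\ref{tetrad}) on its solution space, with $\lambda=b/a$. We mark the plane $\lambda=0$ at $p_0$. At each point the $\alpha$--planes tangent to the level surfaces of $\bY$ fill an interval of values of $\lambda$, so the quartic vanishes and $g$ is ASD. These planes are unaffected by point transformations. They sweep out an open part of the null cone, and so determine the conformal class. The resulting map is injective by Lemma \ref{unique}.

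To see that it is onto, write a given ASD metric as (\ref{tetrad}), with the marked plane at $\lambda=0$. The foliation by lifts is nowhere tangent to $\p/\p\lambda$, so it has independent first integrals $X,Y,Z$ with $\p X/\p\lambda>0$ and with $X=0$ at the marked plane. Using $X$ as a coordinate in place of $\lambda$ we obtain (\ref{corr}), with $\lambda'>0$. Put $a=(\lambda')^{-1/2}$ and $b=a\lambda$. Then $ab'-a'b=1$, and hence $ab''=a''b$. So $\theta=ae+bf$ satisfies condition (ii) of Lemma \ref{frame} with $\tau=-a''/a$, and the Wilczynski invariants vanish.
\eop

\section{Examples}
\noindent{\bf Example 1.}
For $\Th=0$ both $\Lambda=0$ and $\Lambda=XZ'$ solve (\ref{initial}) and (\ref{evolution}). The second gives $Y''=2X$, $Z''=0$, which becomes trivial in the variable $Y-X^3/3$. So uniqueness in Theorem \ref{main} can only hold up to point equivalence.

\medskip
\noindent{\bf Example 2.}
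If $\Th$ depends on $y$ alone, there is no error term in (\ref{UV}) and we can take $(Y,Z)=(U,V)$. For $\Th=y^4/4$ this gives $Y''=0$, $Z''=2(Y')^3$. After $X\mapsto -X$ it is the submaximally symmetric system of \cite{CDT}.

\medskip
\noindent{\bf Example 3.}
For $\Th=wy^4$ try $\Lambda=-Y(Y')^4+cX(Y')^5$. The only non--trivial component of (\ref{evolution}) is $(20c-12)(Y')^3=-8(Y')^3$, so $c=1/5$. By Theorem \ref{main} the twistor lines are the solutions of
\[
Y''=0,\qquad Z''=8Y(Y')^3-2X(Y')^4 .
\]
As $c\neq0$, one cannot in general extend the initial value (\ref{initial}) independently of $X$.

\section{Conclusions}
The Wilczynski invariants vanish when a change of frame turns the linearised system into two copies of one scalar equation $u''=-\tau u$. For a heavenly metric the scalar equation can be taken to be $u''=0$, and the change of frame to be unimodular. The second property produces the potential $\Lambda$, and the first produces its evolution equation.

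\end{document}
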